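\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=27mm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\X}{\mathbb X}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cM}{\mathcal M}
\newcommand{\cG}{\mathcal G}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}
\newcommand{\bz}{\mathbf z}
\newcommand{\bv}{\mathbf v}
\newcommand{\I}{\mathbf 1}
\newcommand{\dd}{\mathrm d}

\title{Optimal moment conditions in the perturbation analysis\\ of Poisson processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The variational formula for a Poisson process $\Phi$ expands the expectation of $f(\Phi)$ under an intensity measure $\nu$ around another intensity measure $\lambda$. For infinite perturbations, Last [\emph{Bernoulli} \textbf{20} (2014) 486--513] proved it under a second moment assumption. We replace this assumption by a condition on the distribution of $f(\Phi)$ that cannot be weakened. As a consequence we find, for every $p\in[1,\infty]$, exactly when the formula holds for all $p$-integrable functions. It holds for all bounded functions if and only if $\lambda$ and $\nu$ have finite Hellinger distance, which answers a question of Last. In that case it also holds for every non-negative function for which the series converges absolutely. For non-atomic $\lambda$, first moments suffice if and only if the perturbation is finite.
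\end{abstract}

\section{Introduction}\label{s1}

This paper determines how much integrability is needed in the perturbation analysis of a \emph{Poisson process} $\Phi$ on an arbitrary measurable space $(\X,\mathcal X)$. Write $\Pi_\lambda$ for the distribution of $\Phi$ when its intensity measure is the $\sigma$-finite measure $\lambda$, and $\PP_\lambda,\E_\lambda$ for the corresponding probability and expectation. Let $\nu$ be a second $\sigma$-finite measure and call $\mu:=\nu-\lambda$ the \emph{perturbation}. We study the \emph{variational formula}
\begin{equation}\label{main}
\E_\nu f(\Phi)=\E_\lambda f(\Phi)+\sum_{n=1}^\infty\frac1{n!}\int\bigl(\E_\lambda D^n_{x_1,\dots,x_n}f(\Phi)\bigr)\,\mu^n(\dd(x_1,\dots,x_n)),
\end{equation}
in which
\begin{equation}\label{diff}
D^n_{x_1,\dots,x_n}f(\varphi):=\sum_{J\subset\{1,\dots,n\}}(-1)^{n-|J|}f\Bigl(\varphi+\sum_{j\in J}\delta_{x_j}\Bigr).
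\end{equation}
We say that the formula \emph{holds for $f$} if all expectations, integrals and the series converge absolutely and the two sides agree.

Molchanov and Zuyev \cite{MZ} proved \eqref{main} for finite measures, following earlier work of Zuyev \cite{Zu}. If $\mu$ is finite, the first moment condition $\E_{\lambda+|\mu|}|f(\Phi)|<\infty$ suffices; see \cite[Theorem 3.1]{La}, \cite[Chapter 19]{LP} and \cite{LZ}. For infinite $\mu$, the best result known to us is Theorem 4.1 of Last \cite{La}, which rests on the Fock space representation in \cite{LP11}. It gives \eqref{main} if $\lambda$ and $\nu$ have densities $h_\lambda,h_\nu$ with respect to a $\sigma$-finite measure $\rho$ such that
\begin{equation}\label{last}
\int(1-h_\lambda)^2\,\dd\rho+\int(1-h_\nu)^2\,\dd\rho<\infty,\qquad \E_\rho f(\Phi)^2<\infty.
\end{equation}
Last also showed that \eqref{main} can hold for all bounded $f$ only if the squared Hellinger distance
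\[
H(\lambda,\nu):=\frac12\int\bigl(\sqrt{h_\lambda}-\sqrt{h_\nu}\bigr)^2\,\dd\rho
\]
is finite, and he left the converse open \cite[Theorem 5.1 and Remark 5.4]{La}.

Our main result is Theorem \ref{tmain}, with its converse, Theorem \ref{tconv}. It is easiest to state when $\nu\ll\lambda$. Assume that $H(\lambda,\nu)<\infty$, let $L:=\dd\Pi_{\lambda+|\mu|}/\dd\Pi_\lambda$, and denote decreasing rearrangements with respect to $\Pi_\lambda$ by a star. Then \eqref{main} holds for $f$ whenever
\begin{equation}\label{crit}
\int_0^1f^*(s)L^*(s)\,\dd s<\infty.
\end{equation}
If \eqref{crit} fails and $\lambda$ is infinite, then \eqref{main} fails for some function with the same distribution as $|f|$. So \eqref{crit} is the weakest possible condition on this distribution. The general theorem allows $\nu$ to have a singular part, and measures the size of $f$ under any $\Pi_\rho$ that dominates $\Pi_\lambda$ and $\Pi_\nu$. Under the assumption $H(\lambda,\nu)<\infty$ we also prove the following.
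\begin{enumerate}
\item[(a)] The formula holds for all bounded $f$, and for every $f\ge0$ for which its right-hand side converges absolutely (Corollary \ref{cbounded} and Theorem \ref{tpos}).
\item[(b)] For $p>1$ it holds on all of $L^p(\Pi_\rho)$ if and only if every function in this space is integrable under $\Pi_\lambda$ and $\Pi_\nu$. The case $p=1$ is characterized as well (Corollary \ref{cLp} and Theorem \ref{tLp}). The two known results above are the cases $p=2$ and $p=1$.
\item[(c)] It holds if $|f|\exp\bigl(\varepsilon\sqrt{\log(1+|f|)}\bigr)$ is $\Pi_{\lambda+|\mu|}$-integrable for some $\varepsilon>0$. The square root cannot be replaced by a function of smaller order (Corollary \ref{corlicz} and Example \ref{eorlicz}).
\item[(d)] If $\lambda$ is non-atomic and $\mu$ is infinite, then it is not enough that $\E_\sigma|f(\Phi)|$ be bounded over all $\sigma$ with $|\sigma-\lambda|\le|\mu|$ (Theorem \ref{tfirst}).
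\end{enumerate}

The proof of the main result compares a chaos series whose kernels are dominated by tensor powers with a single likelihood ratio. In Gaussian space the required moment bound would follow from hypercontractivity, which fails on Poisson space; see \cite{NPY}. Sharp bounds for Poisson integrals of a fixed order are given in \cite{AK}, with constants depending on the order. We prove instead a majorant inequality, in the spirit of Hardy and Littlewood \cite{HL}, for the whole series. We then turn it into a comparison in the increasing convex order.

Section \ref{s2} fixes notation and collects facts on likelihood ratios and rearrangements. Section \ref{s3} treats finite perturbations and contains the key estimate. Section \ref{s4} proves the main theorem, and Section \ref{s5} shows that its conditions are necessary. Section \ref{s6} derives a Margulis--Russo formula.

\section{Preliminaries}\label{s2}

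All measures on $\X$ are $\sigma$-finite and all functions are measurable. We take $f$ to be a real-valued function on the space $\mathbf N$ of integer-valued $\sigma$-finite measures on $\X$, and abbreviate $\E_\sigma f(\Phi)$ to $\E_\sigma f$. The density of $\sigma$ with respect to a dominating measure $\rho$ is denoted by $h_\sigma$. Differences of measures are understood through densities, so that $|\mu|=|h_\nu-h_\lambda|\rho$. We put
\[
\cM:=\{\sigma:\ \sigma\text{ is a measure on }\X,\ |\sigma-\lambda|\le|\mu|\}.
\]

Let $\X^*:=\bigcup_{n\ge0}\X^n$. For $\bx=(x_1,\dots,x_n)$ write $|\bx|:=n$, $\delta_\bx:=\sum_i\delta_{x_i}$, $h^\otimes(\bx):=\prod_ih(x_i)$ and $\bx_J:=(x_j)_{j\in J}$. For a possibly signed measure $\kappa$ on $\X$ let $\Lambda_\kappa:=\sum_{n\ge0}\kappa^n/n!$. If $\kappa\ge0$ is finite, then $\Pi_\kappa$ is the image of $e^{-\kappa(\X)}\Lambda_\kappa$ under $\bx\mapsto\delta_\bx$. Counting subsets gives
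\begin{equation}\label{sum}
\int\sum_{J\subset\{1,\dots,|\bx|\}}a(\bx_J,\bx_{J^c})\,\Lambda_\kappa(\dd\bx)=\iint a(\by,\bz)\,\Lambda_\kappa(\dd\by)\Lambda_\kappa(\dd\bz)
\end{equation}
whenever the right-hand side converges absolutely. Define
\[
Tf(\bx):=\E_\lambda D^{|\bx|}_\bx f,\qquad V(f):=\int|Tf|\,\dd\Lambda_{|\mu|}.
\]
Here $V(f):=\infty$ unless $\E_\lambda|f(\Phi+\delta_\bx)|<\infty$ for $\Lambda_{|\mu|}$-a.e.\ $\bx$. Thus $V(f)<\infty$ means that the right-hand side of \eqref{main}, which equals $\int Tf\,\dd\Lambda_\mu$, converges absolutely.

For $a,b\ge0$ we have, with $0/0:=0$,
\begin{equation}\label{hel}
\frac14\,\frac{(a-b)^2}{a+|a-b|}\le(\sqrt a-\sqrt b)^2\le2\,\frac{(a-b)^2}{a+|a-b|}.
\end{equation}
Hence $H(\lambda,\sigma)\le8H(\lambda,\nu)$ for $\sigma\in\cM$. We use two results of Liese \cite{Li}; see \cite{Le} for general state spaces. First, $H(\Pi_\sigma,\Pi_{\sigma'})=1-e^{-H(\sigma,\sigma')}$. In particular, $H(\sigma_j,\sigma)\to0$ implies $\Pi_{\sigma_j}\to\Pi_\sigma$ in total variation. Second, $\Pi_\sigma\ll\Pi_\rho$ if and only if $\sigma\ll\rho$ and $H(\sigma,\rho)<\infty$. In that case the likelihood ratio $L_{\sigma,\rho}:=\dd\Pi_\sigma/\dd\Pi_\rho$ satisfies
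\begin{equation}\label{lr}
\E_\rho[L_{\sigma,\rho}\mid\Phi_A]=e^{\rho(A)-\sigma(A)}\prod_{x\in\Phi_A}h_\sigma(x)\qquad\text{if }\rho(A)+\sigma(A)<\infty,
\end{equation}
where $\Phi_A$ is the restriction of $\Phi$ to $A$. Along sets $A_j\uparrow\X$ these martingales converge a.s.\ to $L_{\sigma,\rho}$. Therefore, for $q>1$,
\begin{equation}\label{mom}
\E_\rho L_{\sigma,\rho}^q=\exp\int\chi_q(h_\sigma)\,\dd\rho,\qquad \chi_q(z):=|z|^q-1-q(z-1).
\end{equation}

The decreasing rearrangement of a random variable $Y$ is $Y^*(s):=\inf\{t\ge0:\PP(|Y|>t)\le s\}$. We write $Y\preceq Z$ if $\E(|Y|-t)^+\le\E(|Z|-t)^+$ for all $t\ge0$. For integrable $Z$ this is the increasing convex order between $|Y|$ and $|Z|$, and every conditional expectation of $Z$ is $\preceq Z$. Since $\int_0^sY^*=\inf_{t\ge0}\{st+\E(|Y|-t)^+\}$, the Hardy--Littlewood inequality and Hardy's lemma \cite[Chapter 2]{BS} give
\begin{equation}\label{HL}
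\E|XY|\le\int_0^1X^*Y^*\,\dd s\le\int_0^1X^*Z^*\,\dd s\qquad\text{if }Y\preceq Z.
\end{equation}

We call $\rho$ a \emph{reference measure} if $\Pi_\lambda\ll\Pi_\rho$ and $\Pi_\nu\ll\Pi_\rho$. Since $\sqrt H$ satisfies the triangle inequality, a reference measure can exist only if $H(\lambda,\nu)<\infty$. In that case every $\rho\in\cM$ dominating $\lambda$ and $\nu$ is one. Examples are
\begin{equation}\label{four}
\lambda+\nu_2,\qquad\nu+\lambda_2,\qquad\lambda\vee\nu,\qquad\lambda+|\mu|,
\end{equation}
where $\nu_2$ is the part of $\nu$ singular to $\lambda$, and $\lambda_2$ is the part of $\lambda$ singular to $\nu$.

Given a reference measure $\rho$, put
\[
u:=h_\lambda,\qquad k:=|h_\nu-h_\lambda|,\qquad w:=|u-1|+k,\qquad B:=\{w>1/2\},
\]
and
\begin{equation}\label{hbar}
\bar h:=\begin{cases}u+k&\text{on }B,\\ 1-w&\text{on }B^c\cap\{u+k\le1\},\\ 1+w&\text{on }B^c\cap\{u+k>1\}.\end{cases}
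\end{equation}
By \eqref{hel} we have $\int w^2\wedge w\,\dd\rho<\infty$. Hence $B$ has finite measure under $\rho$, $\lambda$ and $\nu$, and $K:=\int_{B^c}w^2\,\dd\rho<\infty$. As $|\bar h-1|\le w$, the measure $\bar\sigma:=\bar h\rho$ has finite Hellinger distance from $\rho$. We define
\begin{equation}\label{norm}
L:=L_{\bar\sigma,\rho},\qquad\|f\|_\rho:=\int_0^1f^*(s)L^*(s)\,\dd s,\qquad c:=\exp\bigl(6+4K+2|\mu|(B)\bigr),
\end{equation}
with rearrangements taken under $\Pi_\rho$. For $\rho=\lambda+\nu_2$ we have $\bar\sigma=\lambda+|\mu|$, so that $\|f\|_\rho$ extends the integral in \eqref{crit}.

\section{Finite perturbations}\label{s3}

The first result is known \cite[Chapter 19]{LP}. We include the short proof, which follows \cite{MZ,La}.

\begin{theorem}\label{tfin}
If $|\mu|(\X)<\infty$ and $\E_{\lambda+|\mu|}|f|<\infty$, then \eqref{main} holds for $f$.
\end{theorem}

\begin{proof}
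By superposition, $\int\E_\lambda|f(\Phi+\delta_\by)|\,\Lambda_{|\mu|}(\dd\by)=e^{|\mu|(\X)}\E_{\lambda+|\mu|}|f|$. So \eqref{diff} and \eqref{sum} show that $V(f)\le e^{2|\mu|(\X)}\E_{\lambda+|\mu|}|f|$ and
\[
\int Tf\,\dd\Lambda_\mu=e^{-\mu(\X)}\int\E_\lambda f(\Phi+\delta_\by)\,\Lambda_\mu(\dd\by)=\int f\,\dd Q,
\]
where $Q$ is a finite signed measure that does not depend on $f$. For $f(\varphi)=\exp(-\int v\,\dd\varphi)$ with $v\ge0$, the middle term equals $\exp(-\int(1-e^{-v})\,\dd\nu)$. Laplace functionals determine finite signed measures, so $Q=\Pi_\nu$.
\end{proof}

The bound for $V(f)$ in this proof depends on the total mass of the perturbation. In the next bound, the small values of $w$ enter only through their squares.

\begin{proposition}\label{pfin}
Let $\lambda,\nu\ll\rho$ be three finite measures. Then $V(f)\le c\|f\|_\rho$ for all bounded $f$.
\end{proposition}

\begin{proof}
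Let $\pi_t:=e^{-t\rho(\X)}\Lambda_{t\rho}$ for $t\in[0,1]$. We regard functions on $\X^*$ as random variables under $\pi_1$; in particular $L=\exp(\int(1-\bar h)\,\dd\rho)\,\bar h^\otimes$. Let $\cG$ be the set of symmetric functions $g$ on $\X^*$ with $|g|\le k^\otimes$. For $g\in\cG$ define
\begin{equation}\label{F}
F^g_t(\bx):=e^{t\int(1-u)\,\dd\rho}\sum_{J}u^\otimes(\bx_{J^c})\int(-t)^{|\bz|}g(\bx_J,\bz)\,\Lambda_\rho(\dd\bz).
\end{equation}
By \eqref{diff} and \eqref{sum},
\[
\int g\,Tf\,\dd\Lambda_\rho=\iint(-1)^{|\bz|}g(\by,\bz)\,\E_\lambda f(\Phi+\delta_\by)\,\Lambda_\rho(\dd\by)\Lambda_\rho(\dd\bz).
\]
Insert $\E_\lambda f(\Phi+\delta_\by)=e^{-\lambda(\X)}\int f(\delta_\by+\delta_\bv)u^\otimes(\bv)\,\Lambda_\rho(\dd\bv)$ and apply \eqref{sum} to the variables $\by,\bv$. This gives
\[
\int g\,Tf\,\dd\Lambda_\rho=\int f(\delta_\bx)F^g_1(\bx)\,\pi_1(\dd\bx).
\]
For $g=k^\otimes\operatorname{sgn}Tf$ the left-hand side is $V(f)$. By \eqref{HL} it therefore suffices to prove that
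\begin{equation}\label{dom}
F^g_1\preceq cL,\qquad g\in\cG.
\end{equation}
If $B=\emptyset$, this follows from Lemma \ref{lmom} below and from Lemma \ref{ltail} applied to $Y=e^{-K}F_1^g$.

In general, split $\bx$ into the independent configurations $\bx'$ in $B$ and $\bx''$ in $B^c$. Let $L=L'(\bx')L''(\bx'')$ be the corresponding factorization of the likelihood ratio. Splitting $J$ and $\bz$ in \eqref{F} in the same way shows that $F_1^g(\bx',\bx'')$ is the function \eqref{F} for the space $B^c$, evaluated at $\bx''$, with $g$ replaced by
\[
g'(\bv):=e^{\int_B(1-u)\,\dd\rho}\sum_Ju^\otimes(\bx'_{J^c})\int_{B^*}(-1)^{|\bz|}g(\bx'_J,\bz,\bv)\,\Lambda_\rho(\dd\bz).
\]
We have
\[
|g'(\bv)|\le e^{\int_B(1-u+k)\,\dd\rho}(u+k)^\otimes(\bx')\,k^\otimes(\bv)=e^{2|\mu|(B)}L'(\bx')\,k^\otimes(\bv).
\]
Since \eqref{F} is linear in $g$, the case $B=\emptyset$ yields $F^g_1(\bx',\cdot)\preceq cL'(\bx')L''$ for each $\bx'$. Integration over $\bx'$ gives \eqref{dom}.
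\end{proof}

It remains to prove the two lemmas. In both, $\rho$ is finite and $B=\emptyset$. Hence $1/2\le\bar h\le3/2$ and $K=\int(\bar h-1)^2\,\dd\rho$.

\begin{lemma}\label{lmom}
For $g\in\cG$ and real $q\ge2$ we have $\|F_1^g\|_q\le e^K\|L\|_q$.
\end{lemma}

\begin{proof}
For $x\in\X$ let $g^x:=g(x,\cdot)/k(x)\in\cG$, with $g^x:=0$ if $k(x)=0$. Directly from \eqref{F},
\[
F^g_t(\bx,x)=u(x)F^g_t(\bx)+k(x)F^{g^x}_t(\bx),\qquad
\partial_tF^g_t(\bx)=-\int\bigl(F^g_t(\bx,x)-F^g_t(\bx)\bigr)\rho(\dd x).
\]
Both $|F^g_t(\bx)|$ and $|\partial_tF^g_t(\bx)|$ are at most a constant times $2^{|\bx|}$, uniformly in $g$ and $t$. So $S(t):=\sup_{g\in\cG}\int|F^g_t|^q\,\dd\pi_t$ is bounded and lower semicontinuous, and $S(0)\le1$. The same bounds allow us to differentiate the series defining $\int|F_t^g|^q\,\dd\pi_t$ term by term. Writing $a:=F^g_t$ and $b:=F^{g^x}_t$, we obtain
\begin{equation}\label{ode}
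\frac{\dd}{\dd t}\int|F^g_t|^q\,\dd\pi_t=\iint\beta\bigl(a,u(x)a+k(x)b\bigr)\,\dd\pi_t\,\rho(\dd x),
\end{equation}
where $\beta(y,z):=|z|^q-|y|^q-q|y|^{q-2}y(z-y)$. Fix $x$ and drop it from the notation. We claim that
\begin{equation}\label{inner}
\int\beta(a,ua+kb)\,\dd\pi_t\le\bigl(\chi_q(\bar h)+qw^2\bigr)S(t).
\end{equation}

Suppose first that $u+k>1$. The increment $d:=(u-1)a+kb$ has $L^q(\pi_t)$-norm at most $wS(t)^{1/q}$. By Taylor's formula and H\"older's inequality, the left-hand side of \eqref{inner} is
\begin{align*}
q(q-1)\int_0^1(1-r)\int|a+rd|^{q-2}d^2\,\dd\pi_t\,\dd r
&\le S(t)\,q(q-1)\int_0^1(1-r)(1+rw)^{q-2}w^2\,\dd r\\
&=S(t)\chi_q(1+w).
\end{align*}

Suppose now that $u+k\le1$, so that $u-k=1-w=\bar h$. Put $\phi(y):=\chi_q(u+ky)$. As $\chi_q$ decreases on $(-\infty,1]$, we have $\phi(y)\le\chi_q(\bar h)$ for $|y|\le1$. For $|y|\ge1$ we have $|u+ky|\le|y|$ and $|u+ky-1|\le w|y|$. Since $|\chi_q'(z)|\le q(q-1)(1\vee|z|)^{q-2}|z-1|$, it follows that $|\phi'(y)|\le q(q-1)w^2|y|^{q-1}$ for such $y$. Hence $\phi(y)\le\chi_q(\bar h)+qw^2|y|^q$ for all real $y$. Where $a\neq0$ this gives
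\[
\beta(a,ua+kb)=|a|^q\phi(b/a)\le\chi_q(\bar h)|a|^q+qw^2|b|^q,
\]
and the resulting inequality extends to $a=0$ by continuity. This proves \eqref{inner}.

By \eqref{ode} and \eqref{inner}, $S(t)\le1+m\int_0^tS(r)\,\dd r$, where $m:=\int\chi_q(\bar h)\,\dd\rho+qK$. Gronwall's lemma and \eqref{mom} give $S(1)\le e^m=e^{qK}\|L\|_q^q$.
\end{proof}

The second lemma uses Cram\'er's exponential tilting, together with the covariance identity familiar from the Stein--Chen method.

\begin{lemma}\label{ltail}
If a random variable $Y$ satisfies $\|Y\|_q\le\|L\|_q$ for all $q\ge2$, then $Y\preceq e^{3K+6}L$.
\end{lemma}

\begin{proof}
Put $C:=e^{3K+6}$, $X:=\log L$ and $M(q):=\log\E L^q=\int\chi_q(\bar h)\,\dd\rho$. Then $M(2)=K$. From $\log\bar h\le\bar h-1$ we get
\[
M'(2)=\int\bigl(\bar h^2\log\bar h-(\bar h-1)\bigr)\dd\rho\le\int(\bar h+1)(\bar h-1)^2\,\dd\rho\le3K.
\]
We have to show that $\E(|Y|-t)^+\le\E(CL-t)^+$ for $t\ge0$. If $t\le e^{3K+3}$, then
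\[
\E(CL-t)^+\ge C-t\ge e^{K/2}\ge\E|Y|.
\]
Let $t>e^{3K+3}$. If $M'(q)<\log t-3$ for all $q\ge2$, then $\|Y\|_\infty\le\limsup_{q\to\infty}e^{M(q)/q}\le t$, and there is nothing to prove. Otherwise there is a $q\ge2$ with $m:=M'(q)=\log t-3$. For this $q$,
\begin{equation}\label{up}
\E(|Y|-t)^+\le t^{1-q}\E|Y|^q\le t^{1-q}e^{M(q)}.
\end{equation}

Under the probability measure $\widetilde\PP:=e^{-M(q)}L^q\pi_1$, the points form a Poisson process with intensity measure $\bar h^q\rho$. Adding a point $x$ changes $X$ by $j(x):=\log\bar h(x)\in[-1,1]$. The mean of $X$ is $m$, and its variance is $v:=\int j^2\bar h^q\,\dd\rho\le2e^qK$. Let $W:=\{|X-m|\le2\}$ and $\phi(y):=(-1)\vee(y-m)\wedge1$. The Mecke equation \cite[Theorem 4.1]{LP} gives
\[
2\widetilde\PP(W^c)\le\widetilde\E\bigl[(X-m)\phi(X)\bigr]=\int\widetilde\E\bigl[\phi(X+j)-\phi(X)\bigr]\,j\,\bar h^q\,\dd\rho\le v\,\widetilde\PP(W).
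\]
Hence $\widetilde\PP(W)\ge2/(2+v)\ge e^{-q}/(1+K)$. On $W$ we have $e^{-5}t\le L\le t/e$. Therefore
\[
\pi_1(W)\ge e^{M(q)}(e/t)^q\,\widetilde\PP(W)\ge\frac{t^{-q}e^{M(q)}}{1+K}.
\]
Since $Ce^{-5}-1\ge1+K$, we conclude that
\[
\E(CL-t)^+\ge(Ce^{-5}-1)\,t\,\pi_1(W)\ge t^{1-q}e^{M(q)}.
\]
Together with \eqref{up} this proves the lemma.
\end{proof}

\section{General perturbations}\label{s4}

We return to $\sigma$-finite measures. Recall the definitions \eqref{norm}. Here is our main result.

\begin{theorem}\label{tmain}
Let $\rho$ be a reference measure and suppose that $\|f\|_\rho<\infty$. Then $V(f)\le c\|f\|_\rho$, and \eqref{main} holds for $f$.
\end{theorem}

The equality of the two sides of \eqref{main} will come from the following theorem, which has no moment assumption.

\begin{theorem}\label{tpos}
Assume that $H(\lambda,\nu)<\infty$. If $f\ge0$ and $V(f)<\infty$, then \eqref{main} holds for $f$. Moreover,
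\begin{equation}\label{allsigma}
\E_\sigma f=\int Tf\,\dd\Lambda_{\sigma-\lambda}\le V(f),\qquad\sigma\in\cM.
\end{equation}
\end{theorem}

\begin{proof}
Denote the integral in \eqref{allsigma} by $R(\sigma)$. Suppose first that $\sigma\in\cM$ and that $\kappa:=|\sigma-\lambda|$ is finite. Inverting \eqref{diff} gives $\E_\lambda f(\Phi+\delta_\bx)=\sum_JTf(\bx_J)$. By \eqref{sum},
\[
\E_{\lambda+\kappa}f=e^{-\kappa(\X)}\int\sum_JTf(\bx_J)\,\Lambda_\kappa(\dd\bx)\le V(f)<\infty.
\]
So Theorem \ref{tfin} yields $\E_\sigma f=R(\sigma)$.

By \eqref{hel}, the set $\{|h_\nu-h_\lambda|>h_\lambda\}$ has finite $(\lambda+\nu)$-measure. Choose sets $A_j\uparrow\X$ of finite $(\lambda+\nu)$-measure that contain it. For any $\sigma\in\cM$, let $\sigma^j$ agree with $\sigma$ on $A_j$ and with $\lambda$ elsewhere. Then $H(\sigma^j,\sigma)\to0$, and $R(\sigma^j)\to R(\sigma)$ by dominated convergence. Hence
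\[
\E_\sigma(f\wedge l)=\lim_j\E_{\sigma^j}(f\wedge l)\le R(\sigma)
\]
for every $l$, and so
\begin{equation}\label{fatou}
\E_\sigma f\le R(\sigma),\qquad\sigma\in\cM.
\end{equation}

We obtain the reverse inequality by reflecting the perturbation outside $A_j$. Outside $A_1$ we have $\mu=h\lambda$, where $|h|\le1$ and, by \eqref{hel}, $\int_{A_1^c}h^2\,\dd\lambda<\infty$. Let $\alpha_j$ and $\gamma_j$ agree with $\nu$ on $A_j$ and have $\lambda$-densities $1-h$ and $\sqrt{1-h^2}$, respectively, outside $A_j$. Since $1-\sqrt{1-h^2}\le h^2$, both measures belong to $\cM$, the perturbation $\gamma_j-\lambda$ is finite, and
\[
\varepsilon_j:=\int_{A_j^c}\bigl(1-\sqrt{1-h^2}\bigr)\dd\lambda\to0.
\]
By \eqref{lr} and martingale convergence,
\[
L_{\nu,\nu^j}\,L_{\alpha_j,\nu^j}=e^{-2\varepsilon_j}L_{\gamma_j,\nu^j}^2\qquad\Pi_{\nu^j}\text{-a.s.}
\]
The inequality between the arithmetic and geometric means now gives $\Pi_\nu+\Pi_{\alpha_j}\ge2e^{-\varepsilon_j}\Pi_{\gamma_j}$. Using the first step for $\gamma_j$ and \eqref{fatou} for $\alpha_j$, we get
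\[
\E_\nu f\ge2e^{-\varepsilon_j}R(\gamma_j)-R(\alpha_j).
\]
By dominated convergence the right-hand side tends to $R(\nu)$. Thus $\E_\nu f=R(\nu)$. Replacing $\nu$ by any $\sigma\in\cM$ preserves the assumptions, and \eqref{allsigma} follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tmain}]
Assume first that $f$ is bounded. Choose $A_j\uparrow\X$ with $(\rho+\lambda+\nu)(A_j)<\infty$, and let $\lambda_j$ agree with $\lambda$ on $A_j$ and with $\rho$ elsewhere. Apply Proposition \ref{pfin} on the space $A_j$ to the function $f_j(\varphi):=\E_\rho f(\varphi+\Phi_{A_j^c})$. The constant for this space is at most $c$, and the likelihood ratio is $\E_\rho[L\mid\Phi_{A_j}]\preceq L$. Moreover, $f_j(\Phi_{A_j})=\E_\rho[f\mid\Phi_{A_j}]\preceq f$. Two applications of \eqref{HL} give
\[
\int_{A_j^*}\bigl|\E_{\lambda_j}D^{|\bx|}_\bx f\bigr|\,\Lambda_{|\mu|}(\dd\bx)\le c\|f\|_\rho.
\]
Since $H(\lambda_j,\lambda)\to0$, the integrand converges pointwise to $|Tf(\bx)|$. Fatou's lemma yields $V(f)\le c\|f\|_\rho$.

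For general $f$ let $f_l:=(-l)\vee f\wedge l$. Then $V(f_l)$ and $V(|f_l|)$ are at most $c\|f\|_\rho$. Let $\kappa$ be the restriction of $|\mu|$ to $A_j$. By \eqref{allsigma} for $|f_l|$ and monotone convergence, $\E_{\lambda+\kappa}|f|\le c\|f\|_\rho$. As $j$ is arbitrary, $\E_\lambda|f(\Phi+\delta_\bx)|<\infty$ for $\Lambda_{|\mu|}$-a.e.\ $\bx$. Hence $Tf_l\to Tf$ almost everywhere, and Fatou's lemma gives $V(f)\le c\|f\|_\rho$. The same bound applies to $f^+$ and $f^-$. So \eqref{main} holds for these two functions by Theorem \ref{tpos}, and for $f$ by linearity.
\end{proof}

\begin{remark}
Theorem \ref{tpos} is false for signed $f$. Let $\X$ be a single point, $\lambda=1$ and $\nu=1/2$. The function $G(z)=\exp(-(1-z)^{-1/2})=\sum_na_nz^n$ is smooth on the closed unit disc, so $a_n$ decays faster than any power of $n$. All derivatives of $G$ vanish at $1$. For $f(n):=n!\,a_n$ we have $\E_\lambda f(\Phi+m)=e^{-1}G^{(m)}(1)=0$ for all $m\geq0$. Thus $V(f)=0$, whereas $\E_\nu f=e^{-1/2}G(1/2)\ne0$.
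\end{remark}

We now specialize Theorem \ref{tmain}. The first corollary answers the question in \cite[Remark 5.4]{La}.

\begin{corollary}\label{cbounded}
Formula \eqref{main} holds for all bounded $f$ if and only if $H(\lambda,\nu)<\infty$.
\end{corollary}

\begin{proof}
Necessity is \cite[Theorem 5.1]{La}. For sufficiency, take any $\rho$ from \eqref{four} and note that $\|f\|_\rho\le\sup|f|$, because $\E_\rho L=1$.
\end{proof}

\begin{remark}
This corollary can also be deduced from \cite[Theorem 4.1]{La}. Indeed, for $\rho=\lambda\vee\nu$ the sum of the two integrals in \eqref{last} is at most $8H(\lambda,\nu)$.
\end{remark}

\begin{corollary}\label{cLp}
Let $\rho$ be a reference measure and $1\le p\le\infty$. If $p>1$, let $q$ be the conjugate exponent and assume that
\begin{equation}\label{cq}
\int_{\{h_\lambda+h_\nu>3\}}(h_\lambda+h_\nu)^q\,\dd\rho<\infty.
\end{equation}
If $p=1$, assume that
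\begin{equation}\label{c1}
\lambda+|\mu|\le\rho\qquad\text{and}\qquad\int(1-h_\lambda)\,\dd\rho<\infty.
\end{equation}
Then \eqref{main} holds for all $f\in L^p(\Pi_\rho)$.
\end{corollary}

\begin{proof}
By H\"older's inequality it suffices to show that $L\in L^q(\Pi_\rho)$, where $q=\infty$ if $p=1$. This is clear for $q=1$. Let $1<q<\infty$. Up to constants depending on $q$, the function $\chi_q(\bar h)$ is bounded by $w^2$ on $B^c$ and by $1+(h_\lambda+h_\nu)^q$ on $B$. Since $\rho(B)<\infty$, the claim follows from \eqref{mom}. Under \eqref{c1} we have $0\le1-\bar h\le w\le2(1-h_\lambda)$, and \eqref{lr} shows that $L$ is bounded.
\end{proof}

For $p=2$ the assumptions of this corollary are equivalent to \eqref{last}. For $p=1$ and $\rho=\lambda+|\mu|$ they are those of Theorem \ref{tfin}. If $\nu=(1+h)\lambda$ with $h$ bounded and square-integrable, then any moment of order $p>1$ under $\PP_\lambda$ suffices. The next corollary needs nothing beyond the Hellinger condition.

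\begin{corollary}\label{corlicz}
Assume that $H(\lambda,\nu)<\infty$ and that, for some $\varepsilon>0$,
\[
\E_{\lambda+|\mu|}\Bigl[|f|\exp\bigl(\varepsilon\sqrt{\log(1+|f|)}\bigr)\Bigr]<\infty.
\]
Then \eqref{main} holds for $f$.
\end{corollary}

\begin{proof}
Take $\rho=\lambda+|\mu|$. Then $\bar h=1$ on $B$ and $\bar h=1-w$ on $B^c$. For $q\ge2$ and $w\le1/2$ we have $\chi_q(1-w)\le\min(q^2w^2,qw)$. By \eqref{mom} and dominated convergence, $\log\E_\rho L^q=o(q^2)$ as $q\to\infty$. Markov's inequality with $q=2ax$ gives $\PP_\rho(\log L>x)\le\exp(-2ax^2+o(x^2))$. Hence $\E_\rho\exp(a(\log^+L)^2)<\infty$ for every $a>0$. For $y,z\ge0$,
\[
yz\le y\exp\bigl(\varepsilon\sqrt{\log(1+y)}\bigr)+z\exp\bigl(\varepsilon^{-2}(\log^+z)^2\bigr),
\]
as one sees by comparing $z$ with the first exponential. Taking $y=f^*(s)$ and $z=L^*(s)$ gives $\|f\|_\rho<\infty$.
\end{proof}

\section{Necessary conditions for the variational formula}\label{s5}

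The converse of Theorem \ref{tmain} concerns reference measures satisfying
\begin{equation}\label{ext}
\rho\bigl(B^c\cap\{u<1<u+k\}\bigr)=0.
\end{equation}
All four measures in \eqref{four} have this property. For the first, $u<1$ forces $u=0$ and hence $w\geq1$. For the other three, $u<1$ forces $u+k=1$.

\begin{theorem}\label{tconv}
Let $\rho$ be a reference measure satisfying \eqref{ext}, and suppose that $\|f\|_\rho=\infty$.
\begin{enumerate}
\item[(i)] If $\rho(\X)=\infty$, then $V(g)=\infty$ for some $g\ge0$ with the same $\Pi_\rho$-distribution as $|f|$.
\item[(ii)] If $\E_\rho|f|<\infty$, then $V(g)=\infty$ for some $g\ge0$ with $g\preceq f$ under $\Pi_\rho$.
\end{enumerate}
\end{theorem}

\begin{proof}
Under \eqref{ext} we have $\bar h=u\pm k$ almost everywhere, so $\bar\sigma\in\cM$. By Theorem \ref{tpos} it suffices to find $g$ of the required kind with $\E_{\bar\sigma}g=\E_\rho[gL]=\infty$.

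If $\rho$ is infinite, there are infinitely many disjoint sets with measures in $[1,\infty)$. The numbers of points in them are independent, and each takes any given value with probability at most $1/2$. So $\Pi_\rho$ is non-atomic. By Ryff's theorem \cite[Chapter 2, Section 7]{BS}, there is then a uniform random variable $U$ on $(\mathbf N,\Pi_\rho)$ with $L=L^*(U)$ a.s. For (i), take $g:=f^*(U)$. In general such a $U$ exists on an extension of the probability space. For (ii), take $g:=\E_\rho[f^*(U)\mid\Phi]$. In both cases $\E_\rho[gL]=\|f\|_\rho$.
\end{proof}

For reference measures violating \eqref{ext}, we do not claim that $\|\cdot\|_\rho$ is optimal among all conditions on the distribution. Within the scale of $L^p$-spaces, however, our conditions are optimal for every reference measure.

\begin{theorem}\label{tLp}
Let $\rho$ be a reference measure and $1\le p\le\infty$. Then \eqref{main} holds for all $f\in L^p(\Pi_\rho)$ if and only if \eqref{cq} holds (for $p>1$) or \eqref{c1} holds (for $p=1$). For $p>1$ this is also equivalent to $L^p(\Pi_\rho)\subset L^1(\Pi_\lambda)\cap L^1(\Pi_\nu)$.
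\end{theorem}

\begin{proof}
Sufficiency is Corollary \ref{cLp}. For $p=\infty$ all the conditions hold automatically. Let $1<p<\infty$. If \eqref{main} holds on $L^p(\Pi_\rho)$, then the stated inclusion holds. By the converse of H\"older's inequality, the inclusion implies that $L_{\lambda,\rho}$ and $L_{\nu,\rho}$ belong to $L^q(\Pi_\rho)$. Since $\chi_q(z)/z^q$ is bounded away from zero for $z\ge3/2$, condition \eqref{cq} follows from \eqref{mom}.

Let $p=1$ and $\sigma\in\{\lambda,\lambda+|\mu|\}$. By \eqref{allsigma}, every function in $L^1(\Pi_\rho)$ is $\Pi_\sigma$-integrable, so $L_{\sigma,\rho}$ is bounded. By \eqref{mom}, $q^{-1}\int\chi_q(h_\sigma)\,\dd\rho$ stays bounded as $q\to\infty$. Now $\chi_q(z)/q$ tends to $\infty$ for $z>1$ and to $1-z$ for $0\le z\le1$. Fatou's lemma gives $h_\sigma\le1$ a.e.\ and $\int(1-h_\sigma)\,\dd\rho<\infty$. This proves \eqref{c1}.
\end{proof}

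\begin{example}\label{eorlicz}
The square root in Corollary \ref{corlicz} cannot be improved. Let $\gamma\geq0$ be increasing with $\gamma(x)=o(\sqrt x)$, and put $\psi(y):=y\exp\gamma(\log(1+y))$. On $\X=\{1,2,\dots\}$ let
\[
\nu(\{j\}):=m_j\ge1,\qquad\lambda(\{j\}):=m_j-2^{-j}\sqrt{m_j}.
\]
Then $H(\lambda,\nu)<\infty$ and $\lambda+|\mu|=\nu$. Let $E_j:=\{\varphi:\varphi(\{j\})\le m_j-x_j\sqrt{m_j}\}$ and $p_j:=\Pi_\lambda(E_j)$. As $m_j\to\infty$ with $x_j$ fixed, $\Pi_\nu(E_j)\to N(x_j)$ and $p_j\to N(x_j-2^{-j})$, where $N$ is the standard normal tail. Also $N(x-a)\ge e^{ax-a^2/2}N(x)$ for $a\geq0$. Choosing first $x_j$ and then $m_j$ large, we can arrange that
\[
\gamma(x_j^2)\le2^{-j}x_j-j,\qquad p_j\le2^{-j},\qquad\log(1+1/p_j)\le x_j^2,\qquad\Pi_\nu(E_j)\le2e^{-2^{-j}x_j}p_j.
\]
Let $f:=\sup_jp_j^{-1}\I_{E_j}$, redefined as $0$ on the set where it is infinite, which is null under both distributions. Then $\E_\nu\psi(f)\le\sum_j2e^{-j}<\infty$. But $\E_\lambda[f\I_{E_j}]\ge1$ while $p_j\to0$, so $\E_\lambda f=\infty$.
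\end{example}

By \eqref{allsigma}, the first moment condition
\begin{equation}\label{first}
\sup_{\sigma\in\cM}\E_\sigma|f|<\infty
\end{equation}
is necessary for \eqref{main} when $f\ge0$ and $H(\lambda,\nu)<\infty$. In view of Theorem \ref{tfin} one might expect it to be sufficient. We show that it is not. The construction uses Hadamard matrices in a way that goes back to the theory of bounded bilinear forms \cite{Lw}. The Gaussian pair in the proof also appears in \cite{Aa}.

\begin{theorem}\label{tfirst}
Assume that $H(\lambda,\nu)<\infty$ and that $\lambda$ is non-atomic. Then \eqref{main} holds for all $f$ satisfying \eqref{first} if and only if $|\mu|(\X)<\infty$. If $|\mu|(\X)=\infty$, then some $f\ge0$ satisfying \eqref{first} has
\[
\int\bigl|\E_\lambda D^2_{x,y}f\bigr|\,|\mu|^2(\dd(x,y))=\infty.
\]
\end{theorem}

\begin{proof}
The finite case is Theorem \ref{tfin}. Let $|\mu|$ be infinite. Since $|\mu|(\{h_\lambda=0\})\le2H(\lambda,\nu)$, the restriction of $|\mu|$ to $\{h_\lambda>0\}$ is infinite. It is also $\sigma$-finite and non-atomic. So there are pairwise disjoint sets $C_{m,i}$, for $m\in\{4,4^2,\dots\}$ and $1\le i\le2m$, with
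\[
|\mu|(C_{m,i})=m^{-1/2},\qquad\lambda(C_{m,i})<\infty.
\]

Fix $m$. Let $O$ be an orthogonal $m\times m$ matrix with entries $\pm m^{-1/2}$, and let $\xi$ be a standard Gaussian vector in $\mathbb R^m$. For $i\le m$ put $s_i:=\sin\xi_i$ and $s_{m+i}:=\sin(O\xi)_i$. With $\E$ denoting expectation over $\xi$, define
\[
f_m(\varphi):=\E\prod_{i=1}^{2m}e^{-s_i\lambda(C_{m,i})}(1+s_i)^{\varphi(C_{m,i})}\ge0,
\]
and set $f_m(\varphi):=0$ if one of the exponents $\varphi(C_{m,i})$ is infinite. For $\sigma\in\cM$ we have
\[
\E_\sigma f_m=\E\exp\sum_{i=1}^{2m}z_is_i,\qquad z_i:=\sigma(C_{m,i})-\lambda(C_{m,i}),\quad|z_i|\le m^{-1/2}.
\]
Each of the blocks $(s_1,\dots,s_m)$ and $(s_{m+1},\dots,s_{2m})$ consists of independent symmetric variables in $[-1,1]$. The Cauchy--Schwarz inequality and $\cosh(2z)\le e^{2z^2}$ therefore give $\E_\sigma f_m\le e^2$.

On the other hand, if $i,j\le m$, $x\in C_{m,i}$ and $y\in C_{m,m+j}$, then
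\[
\E_\lambda D^2_{x,y}f_m=\E[s_is_{m+j}]=e^{-1}\sinh O_{ji}.
\]
With $C_m:=\bigcup_iC_{m,i}$ it follows that
\[
\int_{C_m^2}\bigl|\E_\lambda D^2_{x,y}f_m\bigr|\,|\mu|^2(\dd(x,y))\ge m^2\cdot m^{-1}\cdot e^{-1}m^{-1/2}=e^{-1}m^{1/2}.
\]
Let $f:=\sum_mm^{-1/2}f_m$, and put $f:=0$ where the series diverges. Then $\E_\sigma f\le e^2$ for all $\sigma\in\cM$. Adding points in $C_m$ changes only the term $f_m$. So each of the disjoint sets $C_m^2$ contributes at least $e^{-1}$ to the integral in the theorem.
\end{proof}

\section{Derivatives and Russo-type formulas}\label{s6}

For $\theta\in[0,1]$ let $\lambda_\theta:=\lambda+\theta\mu$, and write $D_x:=D^1_x$. The following Margulis--Russo formula was proved under \eqref{last} in \cite[Section 6]{La}.

\begin{theorem}
Assume that $H(\lambda,\nu)<\infty$ and $V(f^+)+V(f^-)<\infty$. This is the case if $\|f\|_\rho<\infty$ for some reference measure $\rho$. Then
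\begin{equation}\label{ps}
\E_{\lambda_\theta}f=\sum_{n=0}^\infty\frac{\theta^n}{n!}\int_{\X^n}Tf\,\dd\mu^n,\qquad\theta\in[0,1],
\end{equation}
and
\begin{equation}\label{russo}
\frac{\dd}{\dd\theta}\E_{\lambda_\theta}f=\int\E_{\lambda_\theta}D_xf(\Phi)\,\mu(\dd x),\qquad\theta\in[0,1).
\end{equation}
The series and the integral converge absolutely.
\end{theorem}

\begin{proof}
We may assume that $f\ge0$. Then \eqref{ps} is a special case of \eqref{allsigma}. For $\theta<1$,
\[
\iint|Tf(x,\by)|\,\Lambda_{\theta|\mu|}(\dd\by)\,|\mu|(\dd x)\le V(f)\sup_{n\geq0}(n+1)\theta^n<\infty.
\]
The function $f_x:=f(\cdot+\delta_x)\ge0$ satisfies $Tf_x(\by)=Tf(\by)+Tf(x,\by)$. So for $|\mu|$-a.e.\ $x$, Theorem \ref{tpos} applies to both $f$ and $f_x$, with $\lambda_\theta$ in place of $\nu$. Subtracting the two formulas gives
\[
\E_{\lambda_\theta}D_xf=\int Tf(x,\by)\,\Lambda_{\theta\mu}(\dd\by).
\]
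The integral of this expression with respect to $\mu(\dd x)$ is the derivative of the power series \eqref{ps}.
\end{proof}

\begin{remark}
For $p>1$ the assumptions of Corollary \ref{cLp} are symmetric in $\lambda$ and $\nu$. Under these assumptions, \eqref{russo} therefore holds for $f\in L^p(\Pi_\rho)$ at $\theta=1$ as well.
\end{remark}

\end{document}
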